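# Wess-Zumino action of brane-antibrane systems beyond one gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the disk level S-matrix element of one RR field and two tachyons on a brane-antibrane pair exactly in two arbitrary constant gauge field strengths, for RR fields of every rank. For non-constant, non-abelian gauge fields we find the lowest two-tachyon S-matrix element of each RR potential, and a gauge invariant action that reproduces it to all orders in $\alpha'$. The leading couplings are governed by a digamma function. They agree with the superconnection action for zero or one gauge field, and disagree with it from two gauge fields on.

## 1 Introduction

A coincident D$_p$-brane and anti-D$_p$-brane carry a complex tachyon, whose condensation annihilates the pair or leaves branes of lower dimension [1]. The coupling of this field to the RR potentials gives those branes their charge. It also supplies the Chern-Simons term of holographic models of QCD [2, 3].

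Let $A^{(1)}$ and $A^{(2)}$ be the gauge fields on the branes and on the antibranes. We write $B_i=2\pi\alpha'F^{(i)}$ and $DT=dT-iA^{(1)}T+iTA^{(2)}$, and we set the transverse scalars to zero. The kinetic terms in the DBI action are

$$
{\cal L}=-2\pi\alpha'T_p\,{\rm Tr}\Big(D_aT^\dagger D^aT-\frac{T^\dagger T}{2\alpha'}\Big)-\frac{T_p}{4}\sum_{i=1,2}{\rm Tr}\,B_{i\,ab}B_i^{ab}. \tag{1}
$$

The Wess-Zumino (WZ) action is usually taken to be the Chern character of a superconnection [4, 5]. Expanded to second order in $DT$, with factors of $i$ absorbed in the RR potentials, it is

$$
\mu_p\int C\wedge\Big[{\rm Tr}\,e^{B_1}-{\rm Tr}\,e^{B_2}-i(2\pi\alpha')^2\beta^2\int_0^1dx\,{\rm Tr}\big(DT^\dagger e^{xB_1}DT\,e^{(1-x)B_2}\big)+\cdots\Big]. \tag{2}
$$

Here $\beta$ normalizes the tachyon, and the dots contain an undifferentiated $T^\dagger T$ or more tachyons.

To compare (2) with string amplitudes one must choose an expansion point. Let $k,k'$ be the tachyon momenta. The momentum expansion of [6, 7], extended to any multiplicity in [10], is the expansion around

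$$
\delta\equiv\alpha'(k+k')^2\to0,\qquad s_{ij}\equiv2\alpha'k_i\cdot k_j\to0, \tag{3}
$$

where $ij$ runs over all pairs of open strings other than the tachyon pair.

Garousi and Hatefi [6] found that the leading terms of the amplitudes with two tachyons and at most one gauge field agree with (2) for $\beta^2=2\ln2/(\pi^2\alpha')$. Garousi [7] then obtained the higher derivative couplings for these amplitudes to all orders, and the remaining massless poles were matched in [8]. The amplitude with an additional transverse scalar was studied in [9], in a factorized limit and as a series. We know of no corresponding result with two or more gauge fields.

This paper contains three results.

1. The first two-tachyon amplitude of the potential $C_{p-1-2N}$ has $N$ gauge fields. We reproduce it to all orders in $\alpha'$, for non-abelian fields, by the action (17). The cases $N=0,1$ are those of [7], and $N=2,3,4$ exhaust the remaining potentials.
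2. The leading term of this action is given by (20), and differs from (2). With the above $\beta$ the superconnection fails at $N=2$. At $N=4$ it fails for every $\beta$ and every choice of open string vertices.
3. For constant abelian field strengths we sum over any number of gauge fields, for all RR ranks at once. The matrices $F^{(1)}_{ab}$ and $F^{(2)}_{ab}$ need not commute. The amplitude is (33) and the resulting WZ coupling is (36).

We use several known methods. Integrals over the boundary circle of the kind met in section 3 give the derivative corrections on BPS branes [11, 12]. Open strings in constant fields were quantized in [13]; see [14] for non-parallel fields and for open string form factors. Closed string insertions between twisted open strings were computed in [15], for NSNS moduli and for flux couplings of fermions.

Section 2 reviews the three-point function and collects the integrals we need. Section 3 derives the first two results and section 4 the third. Section 5 discusses their scope.

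## 2 Three-point function

We define $H=\pm dC$ by $\int C\wedge dK=\int H\wedge K$, and denote its rank by $n$. As in [6, 7], we display the components of $H$ along the brane; the $\gamma^{11}$ part of the spinor trace gives the same couplings for the dual field strength. An amplitude is written as the value of an action on plane waves, with the momentum delta function removed. Momenta and polarizations are regarded as one-forms.

For $T=t\,e^{ik\cdot x}$ and $T^\dagger=\bar t\,e^{ik'\cdot x}$ the mass shell gives $2\alpha'k\cdot k'=\delta-1$. The disk amplitude is [4, 6]

$$
{\cal A}=2i\alpha'\mu_p\,C_{p-1}\wedge k'\wedge k\;{\rm Tr}(\bar t\,t)\,Z(\delta), \tag{4}
$$

$$
Z(\delta)=\int_0^{2\pi}d\tau\,\big(2\sin\tfrac\tau2\big)^{\delta-1}=\frac{2\pi\,\Gamma(\delta)}{\Gamma(\frac{1+\delta}{2})^2}=\frac2\delta+a(\delta), \tag{5}
$$

where $a$ is analytic at the origin and $a(0)=4\ln2$.

In field theory, (1) implies that the two tachyons induce the gauge fields $2\pi\alpha'A^{(1)}=\alpha'(k-k')t\bar t/\delta$ and $2\pi\alpha'A^{(2)}=-\alpha'(k-k')\bar tt/\delta$. Their field strengths are

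$$
B_1^{\rm ind}=\frac{2i\alpha'}{\delta}\,k'\wedge k\;t\bar t,\qquad B_2^{\rm ind}=-\frac{2i\alpha'}{\delta}\,k'\wedge k\;\bar t\,t. \tag{6}
$$

Inserting them in (2) gives the pole of (4), which fixes its normalization.

We shall integrate other functions against the weight in (5). Suppose that $\Phi(\tau)$ approaches its end values like a positive power of the distance to the ends. The weight is symmetric under $\tau\to2\pi-\tau$, so

$$
\int_0^{2\pi}d\tau\,\big(2\sin\tfrac\tau2\big)^{\delta-1}\Phi(\tau)=\frac{\Phi(0)+\Phi(2\pi)}{\delta}+{\cal W}[\Phi], \tag{7}
$$

$$
\begin{aligned}
{\cal W}[\Phi]={}&\int_0^{2\pi}d\tau\,\big(2\sin\tfrac\tau2\big)^{\delta-1}\Big[\Phi(\tau)-\big(1-\tfrac{\tau}{2\pi}\big)\Phi(0)-\tfrac{\tau}{2\pi}\Phi(2\pi)\Big]\\
&+\tfrac12a(\delta)\big[\Phi(0)+\Phi(2\pi)\big].
\end{aligned}\tag{8}
$$

The integral in (8) converges near $\delta=0$, so ${\cal W}$ is analytic there.

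For an exponential we use Cauchy's beta integral,

$$
\int_0^{2\pi}d\tau\,\big(2\sin\tfrac\tau2\big)^{\delta-1}e^{y(\tau-\pi)/2\pi}=\frac{2\pi\,\Gamma(\delta)}{\Gamma(\frac{1+\delta}2+\frac{iy}{2\pi})\,\Gamma(\frac{1+\delta}2-\frac{iy}{2\pi})}. \tag{9}
$$

Expanding it in $\delta$, with $\Gamma(\frac12+iz)\Gamma(\frac12-iz)=\pi/\cosh\pi z$, gives

$$
{\cal W}\big[e^{y_2+(y_1-y_2)\tau/2\pi}\big]_{\delta=0}=(e^{y_1}+e^{y_2})\,\Lambda(y_1-y_2). \tag{10}
$$

In terms of the digamma function $\Psi=\Gamma'/\Gamma$,

$$
\begin{aligned}
\Lambda(y)&=-\gamma_E-\tfrac12\Psi\big(\tfrac12+\tfrac{iy}{2\pi}\big)-\tfrac12\Psi\big(\tfrac12-\tfrac{iy}{2\pi}\big)\\
&=2\ln2-\frac{7\zeta(3)}{4\pi^2}\,y^2+\frac{31\zeta(5)}{16\pi^4}\,y^4+\cdots .
\end{aligned}\tag{11}
$$

## 3 $(N+3)$-point function for $p=n+2N$

Put the RR vertex operator, in the $(-\frac12,-\frac12)$ picture, at the centre of the disk. Put $T^\dagger$, in the $(-1)$ picture, at boundary angle zero. This fixes $SL(2,\mathbb R)$ with a constant Jacobian.

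The other operators are in the zero picture. The tachyon $T$ sits at angle $\tau$ and contains one fermion, $k\cdot\psi$. The $j$-th gauge field sits at $\tau_j$ and is a sum of two terms, containing $\xi_j\cdot\dot X$ and $(k_j\cdot\psi)(\xi_j\cdot\psi)$. The arc $(0,\tau)$ lies on the branes and carries $l$ gauge fields. The other arc lies on the antibranes and carries $m=N-l$.

By the Wick rule of [12], the correlator of these fermions with the spin fields is the antisymmetrized product of the corresponding gamma matrices, with a coefficient independent of the angles, plus terms with fewer gamma matrices. The trace with $H_n$ requires $p+1-n=2N+1$ gamma matrices, and at most $2N+1$ fermions are available. Hence every gauge field must supply its fermion bilinear, and no fermions are contracted with each other.

Each gauge field therefore contributes a factor $b_j\,d\tau_j/2\pi$, where $b_j=2\pi\alpha'\,ik_j\wedge\xi_j$ includes the Chan-Paton matrix. This is the normalization for which a constant field exponentiates to $e^{B}$ [16]. The contractions of boundary exponentials with the centre of the disk do not depend on the angles. With the overall constant taken from (4), we obtain

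$$
{\cal A}=2i\alpha'\mu_p\,C_{p-1-2N}\wedge k'\wedge k\wedge\sum_{\rm orderings}{\rm Tr}\big(\bar t\,b_1\cdots b_l\,t\,b_{l+1}\cdots b_N\big)\,Z_{l,m}, \tag{12}
$$

$$
Z_{l,m}=\int_0^{2\pi}d\tau\,\big(2\sin\tfrac\tau2\big)^{\delta-1}\Phi_{l,m}(\tau), \tag{13}
$$

$$
\Phi_{l,m}(\tau)=\int_{0<\tau_1<\cdots<\tau_l<\tau<\tau_{l+1}<\cdots<\tau_N<2\pi}\ \prod_{j=1}^N\frac{d\tau_j}{2\pi}\ {\prod_{i<j}}'\Big|2\sin\frac{\tau_i-\tau_j}{2}\Big|^{s_{ij}}. \tag{14}
$$

The primed product runs over all pairs of open strings except the two tachyons.

### 3.1 Momentum expansion

We first show that (7) applies. Let all $|s_{ij}|\le\eta$, with $\eta$ small. Every factor in (14) depends on at least one $\tau_j$. By Hölder's inequality, any product of these factors is then bounded in $L^2([0,2\pi]^N)$, uniformly in $\tau$.

Moving $T$ from $0$ to $\tau$ has two effects.

- The integration region changes by a set of measure $O(\tau)$.
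- $N$ factors $g(x)=|2\sin\frac x2|^{s}$ are translated by $\tau$. The bounds $|g|\le c|x|^{-\eta}$ for $|x|<3\tau$ and $|g'|\le c|x|^{-1-\eta}$ away from the singularity give $\|g(\cdot-\tau)-g\|_2=O(\tau^{1/2-\eta})$.

The Cauchy-Schwarz inequality now gives $\Phi_{l,m}(\tau)-\Phi_{l,m}(0)=O(\tau^{1/4})$, uniformly in the $s_{ij}$. The same argument works at $\tau=2\pi$. Therefore

$$
Z_{l,m}=\frac{\Phi_{l,m}(0)+\Phi_{l,m}(2\pi)}{\delta}+W_{l,m},\qquad W_{l,m}\equiv{\cal W}[\Phi_{l,m}], \tag{15}
$$

and $W_{l,m}$ is jointly analytic in $\delta$ and the $s_{ij}$ at the point (3). Its Taylor coefficients are the convergent integrals obtained by differentiating (8).

The end value $\Phi_{l,m}(0)$ vanishes unless $l=0$, and $\Phi_{l,m}(2\pi)$ vanishes unless $m=0$. In those cases the two tachyons merge into one point with momentum $k+k'$. The end value is then $Y_{N+1}(k+k',k_1,\dots,k_N)$, where

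$$
Y_r=\int_{0=\tau_1<\tau_2<\cdots<\tau_r<2\pi}\ \prod_{j=2}^r\frac{d\tau_j}{2\pi}\prod_{i<j}\Big|2\sin\frac{\tau_i-\tau_j}{2}\Big|^{s_{ij}}. \tag{16}
$$

This function is cyclically symmetric and analytic at $s_{ij}=0$, with $Y_r(0)=1/(r-1)!$. It is the integral that governs the coupling of $C_{p+1-2r}$ to $r$ gauge fields on BPS branes [11, 12].

For $N=1$, reflection symmetry makes $Z_{1,0}$ half of an integral over the whole circle, which is Dyson's three-point integral. With $s=2\alpha'k_1\cdot k$ and $s'=2\alpha'k_1\cdot k'$,

$$
Z_{1,0}=\frac{2^{\delta+s+s'}}{2\sqrt\pi}\,\frac{\Gamma(\frac\delta2)\,\Gamma(\frac{1+s}2)\,\Gamma(\frac{1+s'}2)\,\Gamma(\frac{1+\delta+s+s'}2)}{\Gamma(\frac{1+\delta+s}2)\,\Gamma(\frac{1+\delta+s'}2)\,\Gamma(1+\frac{s+s'}2)} .
$$

This equals $I/(2\pi)^{3/2}$, where $I$ is the function found in [6, 7].

### 3.2 Higher derivative couplings

Define $Y_r^{ij}(s)=\int_0^1dx\,(\partial Y_r/\partial s_{ij})(xs)$, so that $Y_r-Y_r(0)=\sum_{i<j}s_{ij}Y_r^{ij}$. We claim that (12) is reproduced by

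$$
S_{WZ}=\mu_p\int C\wedge\Big[{\rm Tr}\,e^{B_1}-{\rm Tr}\,e^{B_2}+d\big(K[B_1]-K[B_2]+K_T\big)\Big], \tag{17}
$$

where

$$
K[B]=-2\alpha'\sum_{r\ge2}\frac1r\sum_{i<j}Y_r^{ij}\;{\rm Tr}\big(B\cdots(\iota_aB)_i\cdots(D^aB)_j\cdots B\big), \tag{18}
$$

$$
K_T=-i\alpha'\sum_{l,m\ge0}W_{l,m}\;{\rm Tr}\big(T^\dagger B_1^{\,l}\,DT\,B_2^{\,m}-DT^\dagger B_1^{\,l}\,T\,B_2^{\,m}\big). \tag{19}
$$

Wedge products are understood. The trace in (18) has $r$ factors, and $\iota_aB=B_{ab}dx^b$. The functions $Y^{ij}_r$ and $W_{l,m}$ act as differential operators through

$$
s_{ij}\to-2\alpha'D_i\cdot D_j,\qquad\delta\to-\alpha'(D_T+D_{T^\dagger})^2,
$$

where $D_i$ acts on the $i$-th factor and repeated derivatives are symmetrized. Both $K$ and $K_T$ are gauge invariant. Hence (17) is invariant under the world-volume and the RR gauge transformations.

We take the propagators and the $T^\dagger TA$ vertex from (1). All other open string vertices may be arbitrary.

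Consider a tree diagram with external $C_{p-1-2N}$, two tachyons and $N$ gauge fields. It has one WZ vertex, to which open string trees are attached. That vertex must supply a $(2N+2)$-form built from the momenta and polarizations of its legs. A gauge leg provides two vectors and a tachyon leg provides one. There are only two possibilities.

- The vertex has two tachyon legs and at least $N$ gauge legs. All its legs are then external, and the diagram is a contact term.
- The vertex has no tachyon leg and at least $N+1$ gauge legs. Then $N$ legs are external, and the last one ends on the $T^\dagger TA$ vertex.

WZ terms with more fields never contribute. This includes the commutators that a different ordering of the derivatives would produce.

For the contact term, at lowest order in the fields, $d$ turns the bracket in (19) into $2\,dT^\dagger B_1^{\,l}\,dT\,B_2^{\,m}$. Since $dT^\dagger\wedge dT\to-k'\wedge k$, this gives (12) with $Z_{l,m}$ replaced by $W_{l,m}$.

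For the exchange, the linearized Bianchi identity gives $d(\iota_aB)=\partial_aB$, on or off shell. Acting on (18), $d$ thus produces $-2\alpha'\partial_i\cdot\partial_j\to s_{ij}$. Together with ${\rm Tr}\,e^B$, the vertex with $r$ gauge legs is

$$
\frac{\mu_p}{r}\,C\wedge{\rm Tr}(B^r)\Big[Y_r(0)+\sum_{i<j}s_{ij}Y_r^{ij}\Big]=\frac{\mu_p}{r}\,C\wedge Y_r\,{\rm Tr}(B^r).
$$

Set $r=N+1$ and replace one factor by the induced field (6). The $r$ possible positions cancel the $1/r$, by cyclic symmetry. The field $B_1^{\rm ind}$ gives the pole $\Phi_{N,0}(2\pi)/\delta$ in (15). The field $B_2^{\rm ind}$ gives $\Phi_{0,N}(0)/\delta$, because the minus signs in (6) and (17) cancel.

The two classes of diagrams therefore add up to (12) exactly. For $N\le1$ this recovers the couplings with coefficients $a_n$, $b_n$ and $c_{p,n,m}$ in [7].

### 3.3 Leading terms

At $s_{ij}=0$ we have $\Phi_{l,m}=(\frac\tau{2\pi})^l(1-\frac\tau{2\pi})^m/(l!\,m!)$. Equation (10) then gives all the leading coefficients:

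$$
\sum_{l,m}W_{l,m}(0)\,y_1^l\,y_2^m=(e^{y_1}+e^{y_2})\,\Lambda(y_1-y_2). \tag{20}
$$

The superconnection action (2) gives instead

$$
W^{\rm sc}_{l,m}=\frac{2\pi^2\alpha'\beta^2}{(l+m+1)!}. \tag{21}
$$

The terms omitted from (2) have too low a form degree to contribute.

From (20), $W_{0,0}(0)=4\ln2$ and $W_{1,0}(0)=W_{0,1}(0)=2\ln2$. These agree with (21) for the value of $\beta$ found in [6]. The agreement at $N=1$ is automatic, since it holds for any weight symmetric under $\tau\to2\pi-\tau$.

The first real test is the coupling $C_{p-5}\wedge F^{(1)}\wedge F^{(2)}\wedge DT\wedge DT^\dagger$. There

$$
W_{1,1}(0)=\frac{7\zeta(3)}{\pi^2}\simeq0.853,\qquad W_{1,1}^{\rm sc}=\frac23\ln2\simeq0.462. \tag{22}
$$

One might try to repair this by changing $\beta$ together with the off-shell $T^\dagger TA$ vertex. That does not work at higher order. When $l,m\ge1$ there is no exchange diagram, because the tachyon-independent terms of (2) contain only one of the two gauge fields. These amplitudes are pure contact terms, whatever the open string vertices are.

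For the potential $C_0$ on D$_9$-branes, (21) requires $W_{3,1}=W_{2,2}$ for every $\beta$. String theory gives

$$
W_{3,1}(0)=\frac{7\zeta(3)}{4\pi^2}-\frac{31\zeta(5)}{2\pi^4}\simeq0.048,\qquad
W_{2,2}(0)=\frac{93\zeta(5)}{4\pi^4}-\frac{7\zeta(3)}{4\pi^2}\simeq0.034. \tag{23}
$$

So no normalization of the tachyon makes (2) the leading term of the momentum expansion.

## 4 Three-point function in constant gauge fields

We now take one brane and one antibrane with constant field strengths, and allow any RR rank. Here $B_1$, $B_2$ and $f=F^{(1)}-F^{(2)}$ also denote antisymmetric matrices. We take them small enough that the matrix functions below are defined by their power series. We work in Euclidean signature; each order in the fields is polynomial and continues directly.

We first assume that $f$ is invertible, adding a spectator free boson if $p+1$ is odd. The final formulas are regular in $f$ and extend by continuity.

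### 4.1 The stretched string

On the strip $0\le\sigma\le\pi$ the boundary conditions are $X'=-B_1\dot X$ at $\sigma=0$ and $X'=-B_2\dot X$ at $\sigma=\pi$. Define

$$
R_i=\frac{1-B_i}{1+B_i},\qquad e^{2\pi E}=R_1^{-1}R_2,\qquad O_+(\sigma)=R_1e^{E\sigma},\qquad O_-(\sigma)=e^{-E\sigma}. \tag{24}
$$

The rotation $R(\sigma)=O_+O_-^{-1}$ follows the geodesic from $R_1$ to $R_2$. It defines an interpolating field $B(\sigma)$ by

$$
R(\sigma)=R_1e^{2E\sigma}=\frac{1-B(\sigma)}{1+B(\sigma)}. \tag{25}
$$

With world-sheet time $\mathsf t$, the general solution of the boundary problem is

$$
X=X_c+\sqrt{2\alpha'}\sum_{r\in\mathbb Z}w_r(\sigma)\frac{e^{(E-ir)\mathsf t}}{E-ir}\,\alpha_r,\qquad w_r=\tfrac12\big(O_+e^{-ir\sigma}+O_-e^{ir\sigma}\big). \tag{26}
$$

We abbreviate $w\equiv w_0=(1+B(\sigma))^{-1}O_-$. The nonzero commutators are

$$
[\alpha_r^a,\alpha^b_{-r}]=(r+iE)^{ab},\qquad[X_c^a,X_c^b]=i(f^{-1})^{ab}. \tag{27}
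$$

The first is the canonical commutator of $\dot X\pm X'$ in the interior of the strip. For the second, note that translations are generated by the conserved charge

$$
\frac{1}{2\pi\alpha'}\int_0^\pi d\sigma\,\dot X-F^{(1)}X(0)+F^{(2)}X(\pi)=-fX_c .
$$

It shifts $X_c$ and leaves the $\alpha_r$ unchanged.

The fermions obey the same boundary conditions. At $\mathsf t=0$ they are the fermions of the theory without gauge fields, with the left and right movers rotated by $O_+$ and $O_-$.

A tachyon state $|T\rangle$ is a wave function of the zero modes times the oscillator vacuum. With $\Pi=\alpha_0/\sqrt{2\alpha'}$, its zero picture version is

$$
G_{-1/2}|T\rangle=\sqrt{2\alpha'}\;\Pi\cdot\psi_{-1/2}|T\rangle .
$$

Acting with $G_{1/2}$ gives $L_0=\alpha'\Pi^2$, so the mass shell is $\alpha'\Pi^2=\frac12$.

To obtain an action we represent the zero modes on an ordinary charged field $T(x)$. The operators $P=-iD$ satisfy $[P_a,P_b]=if_{ab}$. We may therefore set $X_c=x-f^{-1}P$ and $\Pi=\lambda P$, provided that the matrix $\lambda$ satisfies $f^{-1}=2\alpha'\lambda^TE^{-1}\lambda$.

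Put $V_i=(1+B_i)^{-1}=\frac12(1+R_i)$. Then $B_1-B_2=V_1^{-1}(V_2-V_1)V_2^{-1}$ and $V_2-V_1=\frac12R_1(e^{2\pi E}-1)$. Using also $R_1^{-1}V_1=V_1^T$, we find

$$
(B_1-B_2)^{-1}=V_1+V_1(V_2-V_1)^{-1}V_1=V_1\,(\coth\pi E-B_1)\,V_1^T. \tag{28}
$$

The matrix $S^2=(\coth\pi E-B_1)\pi E$ is a power series starting with $1$. It obeys $S^2E^{-1}=E^{-1}(S^2)^T$, so its square root obeys $SE^{-1}=E^{-1}S^T$. The condition on $\lambda$ is thus solved by

$$
\lambda^T=(1+B_1)^{-1}\big[(\coth\pi E-B_1)\,\pi E\big]^{1/2}. \tag{29}
$$

The zero mode part of (26) at $\mathsf t=0$ becomes

$$
X_0(\sigma)=x+2\alpha'\big(w(\sigma)-\lambda^T\big)E^{-1}\lambda P,\qquad[X_0^a(\sigma),\Pi_b]=i\,w(\sigma)^a{}_b. \tag{30}
$$

Since $w(0)=V_1$, every term in the expansion of $w-\lambda^T$ ends with a factor of $E$. Hence (30) is regular when $E$ is not invertible.

We normalize $T$ so that its kinetic term is $-2\pi\alpha'T_p\,T^\dagger(\Pi^2-\frac1{2\alpha'})T$.

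### 4.2 The S-matrix element

Put the two tachyons at the two ends of the strip, with the outgoing one in the $(-1)$ picture. Insert the RR vertex operator at $\mathsf t=0$ and integrate over $\sigma$. Let $q$ be its momentum along the brane, so that $q_\perp^2=-q^2$. The matrix element factorizes into bosons, fermions and ghosts.

The bosonic zero modes give $e^{iq\cdot X_0(\sigma)}\Pi_a$, acting between the tachyon wave functions. The nonzero modes along the brane give

$$
\exp\Big(-\alpha'\sum_{r>0}q^Tw_r\,(r+iE)^{-1}w_r^\dagger\,q\Big).
$$

Split $(r+iE)^{-1}$ into $1/r$ and a remainder, and use

$$
q^Tw_rw_r^\dagger q=\tfrac12\big(q^2+q^TR(\sigma)q\,\cos2r\sigma\big),\qquad\sum_{r>0}\frac{\cos2r\sigma}{r}=-\ln(2\sin\sigma).
$$

The transverse directions contribute in the same way with $R=-1$ and $E=0$. The divergent constant is proportional to $q^2+q_\perp^2$ and cancels. The nonzero modes thus give $(2\sin\sigma)^{\delta(\sigma)}e^{-\Delta(\sigma)}$, where

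$$
\delta(\sigma)=\alpha'q^T\frac{1}{1-B(\sigma)^2}\,q,\qquad\Delta(\sigma)=\alpha'\sum_{r>0}q^Tw_r\Big[\frac1{r+iE}-\frac1r\Big]w_r^\dagger\,q. \tag{31}
$$

The terms of the last sum are $O(r^{-2})$.

Without gauge fields, the fermions and ghosts give $(2\sin\sigma)^{-1}$ times the trace of the RR polarization with $\gamma\cdot\Pi$. This can be read off from (4) and (5) with $\tau=2(\pi-\sigma)$.

The gauge fields do not affect the ghosts. To find their effect on the spin fields, bosonize the fermions in the planes in which $E$ is block diagonal. The rotation $e^{\pm E\sigma}$ shifts each boson by a c-number, and $R_1$ is a constant rotation of the left movers. The two spin fields are therefore multiplied by the spinor rotations $\hat O_\pm$ and by nothing else. Here $\hat O\,(\gamma\cdot v)\,\hat O^{-1}=\gamma\cdot Ov$.

Thus $\gamma\cdot\Pi$ is replaced by $\hat O_-(\gamma\cdot\Pi)\hat O_+^{-1}=(\gamma\cdot O_-\Pi)\hat R^{-1}$. Reversing this product changes only a sign that depends on the form degree. That sign is a convention for the RR fields, which we fix by the coupling $C\wedge e^B$.

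The trace replaces antisymmetrized products of gamma matrices by wedge products. We denote this map by $[\![\ ]\!]$. In a single plane with $B_{12}=\tan\theta$ one has $\hat R^{-1}=\cos\theta+\sin\theta\,\gamma^1\gamma^2$. In general, therefore, $[\![\hat R^{-1}]\!]=\det(1+B)^{-1/2}e^B$.

Left multiplication by $\gamma\cdot v$ becomes $v\wedge{}+\iota_v$, and $\iota_ve^B=-(Bv)\wedge e^B$. Since $(1-B)O_-=(w^T)^{-1}$, we get

$$
\big[\!\big[\hat O_-(\gamma\cdot\Pi)\hat O_+^{-1}\big]\!\big]=\frac{\big((w^T)^{-1}\Pi\big)\wedge e^{B(\sigma)}}{\sqrt{\det(1+B(\sigma))}}. \tag{32}
$$

The overall constant does not depend on the gauge fields. The RR vertex is a bulk operator, and the states are normalized by the same inner product that appears in the kinetic term. Taking the constant from (4), we arrive at

$$
{\cal A}=4\alpha'\mu_p\int_0^\pi d\sigma\,(2\sin\sigma)^{\delta(\sigma)-1}\,\Phi(\sigma), \tag{33}
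$$

$$
\Phi(\sigma)=\frac{e^{-\Delta(\sigma)}}{\sqrt{\det(1+B(\sigma))}}\int H\wedge e^{B(\sigma)}\wedge dx^a\;T^\dagger\,e^{iq\cdot X_0(\sigma)}\big((w^T)^{-1}\lambda P\big)_aT. \tag{34}
$$

Here $H$ is the sum of the constant RR polarizations of all ranks. The RR plane wave is contained in $e^{iq\cdot X_0}$.

Exchanging the pictures of the two tachyons moves $\Pi$ to the left of the exponential. By (30), $[\Pi,e^{iq\cdot X_0}]=w^Tq\,e^{iq\cdot X_0}$. The change in (34) is then proportional to $H\wedge q$, which vanishes by the Bianchi identity. The result is thus independent of this choice, as it must be.

### 4.3 Field theory couplings

Let $\delta_1=\delta(0)$ and $\delta_2=\delta(\pi)$. The subtraction used in (7) gives

$$
{\cal A}=2\alpha'\mu_p\Big[\frac{\Phi(0)}{\delta_1}+\frac{\Phi(\pi)}{\delta_2}\Big]+S_c, \tag{35}
$$

$$
\begin{aligned}
S_c={}&2\alpha'\mu_p\int_0^\pi\frac{d\sigma}{\sin\sigma}\Big[(2\sin\sigma)^{\delta(\sigma)}\Phi(\sigma)-\big(1-\tfrac\sigma\pi\big)(2\sin\sigma)^{\delta_1}\Phi(0)-\tfrac\sigma\pi(2\sin\sigma)^{\delta_2}\Phi(\pi)\Big]\\
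&+\alpha'\mu_p\big[a(\delta_1)\Phi(0)+a(\delta_2)\Phi(\pi)\big].
\end{aligned}\tag{36}
$$

By (31), $\Delta(\sigma)-\Delta(0)=O(\sigma|\ln\sigma|)$, and the other factors in $\Phi$ are smooth. The same holds at $\sigma=\pi$. The integral in (36) therefore converges at every order in $q$. Replacing $q$ by $-i\partial$ acting on $H$, we see that $S_c$ is a series of local, gauge invariant couplings, each exact in $F^{(1)}$ and $F^{(2)}$.

The poles in (35) are gauge field exchange. Consider a fluctuation $\delta A$ on the brane, coupled as $2\pi\alpha'T_p\,\delta A\cdot j$ to the current

$$
j=e^{-\Delta(0)}\,w(0)\int T^\dagger\big\{\Pi,e^{iq\cdot X_0(0)}\big\}T. \tag{37}
$$

Without background fields this is the current of (1). It is conserved on shell, because $q\cdot j$ is proportional to the matrix element of $[\Pi^2,e^{iq\cdot X_0(0)}]$.

The Born-Infeld kinetic term involves the open string metric $G=1-B_1^2=(w(0)w(0)^T)^{-1}$. It gives

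$$
2\pi\alpha'\,\delta A=\frac{\alpha'\,Gj}{\delta_1\sqrt{\det(1+B_1)}} .
$$

Inserting this in the coupling $\mu_pH\wedge e^{B_1}\wedge2\pi\alpha'\delta A$ yields exactly $2\alpha'\mu_p\Phi(0)/\delta_1$. On the antibrane both the charge and the WZ coupling change sign, and one obtains the second pole in the same way.

Hence, with (37) as the off-shell continuation of the $T^\dagger TA$ vertex, (36) is the WZ coupling bilinear in the tachyon for constant field strengths. A different continuation moves local terms between the two parts of (35).

The term of (36) with no derivative of $H$ has a closed form. Define an operator on the Clifford algebra by ${\cal X}\,\Gamma=\frac\pi4E_{ab}\{\gamma^a\gamma^b,\Gamma\}$. Then

$$
\hat O_-(\gamma\cdot\Pi)\hat O_+^{-1}=\big(e^{-\sigma{\cal X}/\pi}\,\gamma\cdot\Pi\big)\hat R_1^{-1},
$$

and (10) gives

$$
S_c\big|_{q=0}=2\alpha'\mu_p\int H\wedge T^\dagger\Big[\!\Big[\big((1+e^{-{\cal X}})\,\Lambda({\cal X})\,\gamma\cdot\Pi\big)\hat R_1^{-1}\Big]\!\Big]T. \tag{38}
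$$

At each order in the fields, keep the term of highest form degree. Then ${\cal X}$ becomes multiplication by $B_1-B_2$, $\hat R_1^{-1}$ becomes $e^{B_1}$, and $\Pi$ becomes $-iD$. Equation (38) reduces to (19) with the coefficients (20), which were obtained by a different calculation.

### 4.4 $p=n$ case

We finally compare (33) with the $p=n$ amplitude of [6, 7], which is not covered by section 3.

To first order in the fields, $E=2\alpha'f$. The kinetic term, $\delta(\sigma)$, $\Delta$ and $(w^T)^{-1}\lambda$ receive no correction. The only correction in this rank comes from (30):

$$
X_0=x+\Big[2\alpha'^2\big(\sigma^2-\pi\sigma+\tfrac{\pi^2}6\big)f-\alpha'\big(\sigma-\tfrac\pi2\big)(B_1+B_2)\Big]P .
$$

The last term is odd under $\sigma\to\pi-\sigma$ and drops out. The other is integrated by differentiating (9) twice in $y$. With $\delta=\alpha'q^2$, the minimally coupled factor $Z(\delta)\,H\wedge k$ acquires the correction

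$$
i\alpha'^2f_{ab}q^ak^b\;Z(\delta)\Big[\Psi'\big(\tfrac{1+\delta}2\big)-\tfrac{\pi^2}6\Big]\,H\wedge k. \tag{39}
$$

Now set $\alpha'=2$, and let the gauge field have momentum $k_1$ and polarization $\xi$. Put $\tilde s=-2k_1\cdot k$, $\tilde t=-2k_1\cdot k'$ and $h=(1+\delta)/2$. In the same normalization, the amplitude of [6, 7] is

$$
Z(\delta)\,\frac{\Gamma(h)\Gamma(h+\tilde s+\tilde t)\,\Gamma(1-\tilde s)\Gamma(1-\tilde t)}{\Gamma(h+\tilde s)\Gamma(h+\tilde t)\,\Gamma(1-\tilde s-\tilde t)}\;H\wedge\Big(\frac{2\,\xi\cdot k}{\tilde s}\,k'+\frac{2\,\xi\cdot k'}{\tilde t}\,k-\xi\Big).
$$

The ratio of Gamma functions is $1+\tilde s\tilde t\,[\Psi'(h)-\pi^2/6]+\cdots$. The $1$ is the minimal coupling. To first order in $k_1$, the product of $\tilde s\tilde t$ with the last factor is $4if_{ab}q^ak^b\,H\wedge k$.

This agrees with (39), including the sign, for all $\delta$. In particular, expanding in $-\delta/2$ gives the constants $d_{0,0}=-\pi^2/3$ and $e_{0,0,0}=\frac43\pi^2\ln2-14\zeta(3)$ of [7].

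## 5 Discussion

We have extended the higher derivative WZ couplings of [7] in two directions. The action (17) gives the couplings with the fewest fields for every RR potential, at all orders in derivatives and for non-abelian gauge groups. The action (36) gives the couplings with any number of constant abelian field strengths, for every RR potential and at all orders in derivatives of the RR field and the tachyon.

The identification in [6, 7, 8] of the leading couplings with the superconnection holds only up to one gauge field. The reason is visible in (13). The superconnection averages $e^{xB_1+(1-x)B_2}$ with a flat weight, whereas at the point (3) the weight is $1/\sin\pi x$.

The flat weight occurs at $\delta=1$, that is at $k\cdot k'=0$. There, at $s_{ij}=0$, one finds $Z_{l,m}=2\pi/(N+1)!$, in the pattern of (21). Our result therefore does not conflict with the off-shell derivations in [5], which keep only the zero modes. The tachyon terms in both actions are exterior derivatives of gauge invariant forms, so the two actions give the same anomalies. They differ in the local couplings to the RR field strength near $T=0$.

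Our results are restricted to terms bilinear in the tachyon and, as always for S-matrix calculations, hold up to terms proportional to the field equations. We have not determined the terms that have more than the minimal number of gauge fields and also contain derivatives of the field strengths or non-abelian commutators. For one abelian gauge field those terms are given in [7, 8].
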